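# Laplace deconvolution with an arbitrary noisy kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a function $f$ from noisy observations of its Laplace convolution with a kernel $g$ on $[0,T]$, when $g$ is unknown and is itself observed with noise. We characterize the asymptotic minimax risk, including its constant, for every square integrable kernel under which $f$ is identifiable. No smoothness, stability or degree of ill-posedness is assumed. Over Sobolev classes of order $m\ge2$, and locally in $g$, the risk is equivalent to that of a model in which $g$ is known and a Brownian motion is added to the data. For every $\eta>0$, a single estimator attains this risk within the factor $1+\eta$, for all kernels and all ratios of the two noise levels. In particular, if the kernel and the convolution are measured with accuracies of the same order, not knowing the kernel costs nothing asymptotically.

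We also construct, by convex optimization, an estimator which adapts to the regularity of $f$ with at most a logarithmic loss, and with no loss in rate for the standard kernels. Explicit minimax rates are derived in several examples.

## 1 Introduction

### 1.1 Formulation and motivation

Laplace deconvolution is the problem of solving the Volterra equation

$$q(t)=(g*f)(t)=\int_0^t g(t-\tau)f(\tau)\,d\tau,\qquad 0\le t\le T, \tag{1.1}$$

for $f$. Abramovich, Pensky and Rozenholc (2013) developed its minimax theory for a known, smooth kernel with a stable resolvent. They asked what happens when stability fails, and what happens when $g$ has to be estimated. This paper answers the second question for all kernels, stable or not.

We observe

$$Y=g*f+\varepsilon\dot W,\qquad Z=g+\delta\xi\qquad\text{on }[0,T], \tag{1.2}$$

where $\dot W$ and $\xi$ are independent Gaussian white noises and $\varepsilon,\delta>0$ are known. With $\varepsilon^2=\sigma^2T/n$ and $\delta^2=\varsigma^2T/N$, this is the continuous version of the regression model

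$$y_i=q(iT/n)+\sigma\epsilon_i,\quad i\le n,\qquad z_j=g(jT/N)+\varsigma\epsilon_j',\quad j\le N, \tag{1.3}$$

with independent standard normal errors. Both of the usual applications have this form.

**Example 1. Dynamic contrast enhanced imaging.** Here $q$ is the concentration of a contrast agent in a tissue, and $f$ is the blood flow times the survival function of the sojourn time. The kernel is the arterial input function, read from the same noisy images (see Comte *et al.*, 2017). It may rise very gradually and have secondary peaks due to recirculation.

**Example 2. Fluorescence spectroscopy.** Here $f$ is the decay curve of a sample, and $g$ is the response of the instrument, recorded in a calibration run. One wants to know how accurate the calibration has to be.

### 1.2 Difficulty of the problem

In circular deconvolution, the Fourier basis diagonalizes every kernel, so an unknown kernel is just a sequence of unknown eigenvalues. The operator in (1.1) is not normal, and its singular functions depend on $g$. Division of Laplace transforms is not available either, since nothing is observed after time $T$.

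The usual remedy is to assume that $g$ vanishes at the origin to a given finite order, and that its Laplace transform $\tilde g$ has no zeros in the right half-plane. Neither property can be verified from $Z$. For a general kernel, the behavior at the origin does not even determine the degree of ill-posedness (see Example 4). An estimator for (1.2) thus has to learn from $Z$ both how to invert the equation and how far it can be inverted.

### 1.3 Existing results

For a known kernel, Dey, Martin and Ruymgaart (1998) treated the exponential case. Abramovich *et al.* (2013) obtained the adaptive minimax rate $(T^2/n)^{2m/(2m+2r+1)}$ for stable kernels of order $r$. Comte *et al.* (2017) proposed a Laguerre series estimator. They also pointed out that explicit inversion is very sensitive to errors in $g$.

The closest work is Vareschi (2015), who allows noise in the Laguerre representation of the kernel. He obtains rates over Laguerre–Sobolev classes on the half-line. They are optimal up to logarithmic factors, under polynomial growth conditions on the inverses of the associated Toeplitz matrices.

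Noisy operators with known singular functions, or known invariant blocks, were studied by Neumann (1997), Cavalier and Hengartner (2005), Delattre *et al.* (2012) and Johannes and Schwarz (2013). With known singular functions and degree of ill-posedness $r$, the operator noise contributes $\delta^{2\min(m/r,1)}$ to the risk. Efromovich and Koltchinskii (2001) and Hoffmann and Reiss (2008) put independent noise on all matrix entries of the operator. Under conditions of ellipticity type, the contribution is then $\delta^{4m/(2m+2r+1)}$. Neither setting contains (1.2), where the corresponding term turns out to be $\delta^{4m/(2m+2r-1)}$.

In system identification, (1.2) is an errors-in-variables model. The form of the covariance of the residual $Y-Z*f$ and the use of instrumental variables are classical there, mainly for parametric systems with persistent inputs (Söderström, 2007). We borrow both ideas.

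### 1.4 Objectives and organization of the paper

Our aim is to determine the cost of not knowing $g$, separately for each $g$. We show that (1.2) has asymptotically the same local minimax risk as the model

$$X=g*w+\varepsilon\dot W+b\delta B, \tag{1.4}$$

in which **$g$ is known** and $w$ is to be estimated. Here $B$ is an independent Brownian motion, and $b$ bounds the total variation of $f$, including its jump at the origin. Commutativity of convolution takes the place of assumptions on the kernel.

Section 2.1 fixes the notation, and Section 2.2 gives the lower bound. Section 2.3 constructs approximate inverses for an arbitrary kernel. Section 2.4 presents the adaptive estimator, and Section 2.5 the exact upper bound. Section 3 derives explicit rates, and Section 4 discusses limitations. Proofs are in the Appendix.

## 2 Main results

### 2.1 Notations and assumptions

We write $\|\cdot\|$ for the norm of $L_2=L_2[0,T]$ and for the operator norm, and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. Put $V_eu=e*u$, $K=V_g$ and $Ju(t)=\int_0^tu$. Let $W^m$ be the Sobolev space on $[0,T]$ and $W_0^m=J^mL_2$. Our assumptions are:

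**(A1)** $g\in L_2$.

**(A2)** For an integer $m\ge2$ and some $A,b>0$, the function $f$ belongs to
$$\mathcal F=\{f\in W^m:\ \|f^{(m)}\|\le A,\ \ |f(0)|+\|f'\|_{L_1}\le b\}.$$

For fixed $T$, the class $\mathcal F$ lies between two ordinary Sobolev balls.

The noise in (1.4) has covariance $\Sigma=\varepsilon^2I+b^2\delta^2JJ^*$. Its relevance comes from the identities

$$Y-Z*f=\varepsilon\dot W-\delta V_f\xi,\qquad V_f=J\big(f(0)I+V_{f'}\big). \tag{2.1}$$

They show that the covariance of $Y-Z*f$ is at most $\Sigma$ for $f\in\mathcal F$, with equality for $f\equiv b$.

Let $\mathcal W(A)=\{w\in W_0^m:\|w^{(m)}\|\le A\}$. Our benchmark is the minimax risk in model (1.4),

$$R=R(g)=R(g;\varepsilon,\delta)=\inf_{\hat w}\sup_{w\in\mathcal W(A)}\mathbb E\|\hat w(X)-w\|^2 .$$

Define the resolution $h$ and the quantity $\kappa$ by

$$R=A^2h^{2m},\qquad \kappa=\kappa(g)=\frac hT+\frac{TA^2h^{2m-2}}{b^2}\log\Big(e+\frac Th\Big). \tag{2.2}$$

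The results require only that $\kappa$ be small. For fixed $T,A,b$, this just means that $R$ is small. All of $g,T,A,b$ may vary with the noise levels.

**Remark 1.** Replace $f(t)$ by $f(Tt)/b$, replace $g(t)$ by $bTg(Tt)$, and replace $(A,\varepsilon,\delta)$ by $(AT^{m-1/2}/b,\ \varepsilon T^{-1/2},\ b\delta T^{1/2})$. This reduces the problem to $T=b=1$, divides all risks by $Tb^2$, and leaves $\kappa$ unchanged. We use this normalization in Sections 2.3 and 2.4 and in the proofs for Section 2.

### 2.2 Lower bounds for the minimax risk

A lower bound must let the kernel vary, since an estimator could otherwise use the true $g$. Put

$$[e]_\ell=\sup_{\omega\in\mathbb R}\frac{\big|\int_0^Te(t)\exp(-i\omega t)\,dt\big|}{|1+i\ell\omega|},$$

$$\mathcal G_D(g)=\Big\{\gamma\in L_2:\ [\gamma-g]_h\le D\delta\sqrt{T\log(e+T/h)}\Big\}.$$

The radius is the bound which Lemma 3 below gives for the measurement error $[Z-g]_h$. The local minimax risk in model (1.2) is

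$$\mathcal R_D(g)=\inf_{\hat f}\ \sup_{\gamma\in\mathcal G_D(g)}\ \sup_{f\in\mathcal F}\ \mathbb E_{f,\gamma}\|\hat f(Y,Z)-f\|^2 .$$

**Theorem 1.** *For every $\eta\in(0,1)$ there exist $D,\kappa_0>0$, depending only on $m$ and $\eta$, such that $\kappa(g)\le\kappa_0$ implies*
$$\mathcal R_D(g)\ge(1-\eta)R(g).$$
*Moreover, for each fixed $D$, one has $\sup_{\gamma\in\mathcal G_D(g)}|R(\gamma)/R(g)-1|\to0$ as $\kappa(g)\to0$.*

### 2.3 Approximate solution of the Volterra equation

An arbitrary kernel has no usable resolvent. The value of $R$ alone nevertheless guarantees an approximate inverse.

**Lemma 1.** *There is an operator $L_0$ such that*
$$\|L_0\Sigma^{1/2}\|_{HS}\le90Ah^m,\qquad \|w-L_0Kw\|\le90h^m\|w^{(m)}\|\quad(w\in W_0^m).$$

This is a form of the known near-minimaxity of linear estimators over ellipsoids (Donoho, Liu and MacGibbon, 1990; Pathak, Wainwright and Xiao, 2024). We include a proof of the version needed here.

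The next step is to put this property into a form which survives perturbation of $g$. Let $S_\ell$ be convolution with $\ell^{-1}e^{-t/\ell}$. Fix an integer $p\ge m$ and put

$$G_\ell=S_\ell^p,\qquad \Sigma_\ell=\Sigma+\delta^2\ell^2I .$$

For $\ell=2^{-j}$, $j\ge1$, let $E_\ell$ consist of the functions which are polynomials of degree less than $p$ on each dyadic interval of length $\ell$.

**Lemma 2.** *There are $c_0\in(0,1/4]$ and $C$, depending only on $p$, with the following properties.*

*(a) If an operator $P$ satisfies $\|P-G_\ell\|\le2c_0$, then*
$$\|u\|\le C\{\operatorname{dist}(u,E_\ell)+\|Pu\|\}\qquad(u\in L_2).$$

*(b) Suppose that*
$$\|w-L_0Kw\|\le\lambda^m\|w^{(m)}\|\qquad(w\in W_0^m). \tag{2.3}$$
*Then $L=L_0S_\ell^{p-1}$ satisfies $\|G_\ell-LS_\ell K\|\le(\lambda/\ell)^m$ and $L\Sigma_\ell L^*\le2L_0\Sigma L_0^*$.*

### 2.4 Adaptive estimation of Laplace deconvolution

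By adding and subtracting simulated noise, split $Z$ into independent copies $Z_i=g+\sqrt2\delta\xi_i$, $i=1,2$. Write $K_i=V_{Z_i}$. Although $K_i$ is unbounded, $S_\ell K_i$ is bounded, being convolution with the $L_2$ function $S_\ell Z_i$.

Call a Hilbert–Schmidt operator $L$ an *instrument at level $\ell$* if

$$\|G_\ell-LS_\ell K_1\|\le c_0. \tag{2.4}$$

This is an observable convex constraint. The estimator is built in three steps.

1. For each dyadic $\ell$ admitting an instrument, choose an instrument $L_\ell$ which minimizes
$$\|L\Sigma_\ell^{1/2}\|_{HS}+\sqrt{\log(1/\ell)}\,\|L\Sigma_\ell^{1/2}\|$$
within a factor of 2. Call the attained value $\pi_\ell$. Retain the levels with $\pi_\ell\le c_1\ell$. There are finitely many.

2. For each retained level, let $\hat f_\ell$ minimize $\|L_\ell S_\ell Y-L_\ell S_\ell K_2\phi\|$ over $\phi\in E_\ell$.

3. Following Goldenshluger and Lepski (2011), let $\hat\ell$ minimize
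$$\operatorname{crit}(\ell)=\max_{\ell'\le\ell}\big(\|\hat f_\ell-\hat f_{\ell'}\|-C_1\pi_{\ell'}\big)_++C_1\pi_\ell ,$$
where both $\ell$ and $\ell'$ run over the retained levels.

Let $\hat f$ be the projection of $\hat f_{\hat\ell}$ onto the unit ball of $L_2$, and put $\hat f=0$ if no level is retained. The construction does not use $g$, $m$ or $A$.

**Theorem 2.** *Let $T=b=1$. There are constants $c_1,C_1,c,C$, depending only on $p$, such that the following holds for all $g\in L_2$, $2\le m\le p$ and $A>0$. If (2.3) holds with $0<\lambda\le c$ and*
$$\pi_0:=\|L_0\Sigma^{1/2}\|_{HS}+\sqrt{\log(1/\lambda)}\,\|L_0\Sigma^{1/2}\|\le c\lambda,$$
*then*
$$\sup_{f\in\mathcal F}\big(\mathbb E\|\hat f-f\|^4\big)^{1/2}\le C\{(1+A^2)\lambda^{2m}+\pi_0^2\}.$$
*In particular, if $\kappa(g)$ is below a constant depending only on $p$, the left side is at most $C(1+A^{-2})R(g)\log(1/h)$.*

The logarithm in $\pi_0$ multiplies only an operator norm. For fixed $T$, it does not affect the rate for the kernels of Example 3.

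### 2.5 Exact minimaxity

The following theorem, together with Theorem 1, is the main result.

**Theorem 3.** *For every $\eta\in(0,1)$ there exist $\kappa_0,C>0$, depending only on $m$ and $\eta$, and an estimator $\hat f^{\eta}(Y,Z)$ which does not depend on $g$, with the following property. For every $g\in L_2$ with $\kappa(g)\le\kappa_0$,*
$$\sup_{f\in\mathcal F}\mathbb E\|\hat f^{\eta}-f\|^2\le(1+\eta)R(g),\qquad \sup_{f\in\mathcal F}\mathbb E\|\hat f^{\eta}-f\|^4\le CR(g)^2 .$$

By the theorem of Titchmarsh (1926), $K$ is injective if and only if $g$ does not vanish almost everywhere on any interval $[0,t_0]$, $t_0>0$. Call such a kernel *identifying*. For any other kernel, $f$ cannot be recovered even from exact data.

**Corollary 1.** *Fix $T,A,b,m$ and an identifying kernel $g\in L_2$. Then $\kappa(g)\to0$ as $\varepsilon,\delta\to0$ in any manner, and*
$$\lim_{D\to\infty}\ \limsup_{\varepsilon,\delta\to0}\ \Big|\frac{\mathcal R_D(g)}{R(g;\varepsilon,\delta)}-1\Big|=0 .$$

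**Corollary 2.** *If, in addition, $\delta=O(\varepsilon)$, then $R(g;\varepsilon,\delta)$ is asymptotically equivalent to the minimax risk over $\mathcal F$ when $Y$ is observed and $g$ is known.*

For general noise levels, the two sources of error separate up to a factor of 8.

**Proposition 1.** *For every $g\in L_2$,*
$$\max\{R(g;\varepsilon,0),R(g;0,\delta)\}\le R(g;\varepsilon,\delta)\le4\{R(g;\varepsilon,0)+R(g;0,\delta)\}.$$

Differentiating (1.4) with $\varepsilon=0$ shows that $R(g;0,\delta)$ is the risk of an ordinary deconvolution problem in white noise of level $b\delta$. Its kernel is the distributional derivative of $g\mathbf 1_{t\ge0}$. So the price of not knowing the kernel is the risk of deconvolving by its derivative.

**Remark 2.** The upper bounds extend to the discrete model (1.3) when $g\in W^1$. Adding independent Brownian bridges, as in Brown and Low (1996), produces (1.2) with $q$ and $g$ replaced by step functions. Since $\|q'\|\le b\|g\|$, the $\chi^2$ divergence from (1.2) is at most $e^{d^2}-1$, where
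$$d^2=\frac{Tb^2\|g\|^2}{\sigma^2n}+\frac{T\|g'\|^2}{\varsigma^2N}.$$
By the Cauchy–Schwarz inequality, the risk of an estimator $\hat f$ changes by at most $(e^{d^2}-1)^{1/2}(\mathbb E\|\hat f-f\|^4)^{1/2}$. Hence the quadratic risk bounds of Theorems 2 and 3 hold up to a factor $1+o(1)$ when $d\to0$.

## 3 Examples of explicit rates

**Example 3. Kernels of order $r$.** Let $T\ge1$ and $r>1/2$. Suppose that $g$ extends to the half-line so that, for some constant $Q$,

$$Q^{-1}\le|(1+s)^r\tilde g(s)|\le Q\qquad\text{for }\operatorname{Re}s\ge Q/T. \tag{3.1}$$

The stable kernels of Abramovich *et al.* (2013) satisfy this for all $T$, and so do gamma kernels of fractional order. If $T\varepsilon^2\le1$ and $T\delta^2\le1$, then

$$R(g)\asymp(T\varepsilon^2)^{\frac{2m}{2m+2r+1}}+(T\delta^2)^{\frac{2m}{2m+2r-1}}+T^2\delta^2, \tag{3.2}$$

with constants depending only on $m,r,Q,A,b$. In the notation of (1.3), this rate is

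$$\Big(\frac{T^2}n\Big)^{\frac{2m}{2m+2r+1}}+\Big(\frac{T^2}N\Big)^{\frac{2m}{2m+2r-1}}+\frac{T^3}N .$$

The first term is the known-kernel rate. For fixed $T$, it is retained as soon as $N\gtrsim n^{(2m+2r-1)/(2m+2r+1)}$, and the adaptive estimator attains (3.2) with no logarithmic factor.

**Example 4. A kernel with an echo.** Fix $T>1$ and $a\ne0$, and let $g(t)=t+a\mathbf 1_{t>1}$. Near the origin this kernel has order 2. Its transform $s^{-2}(1+ase^{-s})$ has zeros with arbitrarily large real parts. Here

$$R(g)\asymp\varepsilon^{\frac{4m}{2m+2r+1}}+\delta^{\frac{4m}{2m+2r-1}}\qquad\text{with }r=\lceil T\rceil+1. \tag{3.3}$$

The exponents change each time $T$ passes an integer. The estimator of Theorem 3 attains this risk without being told about the echo.

The neighborhoods in Theorem 1 impose no smoothness on the kernel. The next result shows when such information improves the rate. For integers $\nu\ge r\ge1$ and $Q\ge1$, let $\mathcal K$ consist of all $g\in W^\nu$ with

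$$g^{(j)}(0)=0\ \ (j\le r-2),\qquad Q^{-1}\le|g^{(r-1)}(0)|\le Q,\qquad \|g^{(r)}\|_{W^{\nu-r}}\le Q .$$

**Theorem 4.** *Fix $T,A,b$ and put $\mu=\max(m,\nu-r+1)$. As $\varepsilon,\delta\to0$,*
$$\inf_{\hat f}\sup_{g\in\mathcal K}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2\asymp\varepsilon^{\frac{4m}{2m+2r+1}}+\delta^{\frac{4\mu}{2\mu+2r-1}} .$$

Thus smoothness of the kernel up to order $m+r-1$ has no effect on the rate.

## 4 Discussion

For every identifying kernel, the effect of noise in the kernel on the local minimax risk is that of an added Brownian motion. This reduces a bilinear problem with an infinite-dimensional nuisance parameter to a linear Gaussian one.

The results have several limits. The benchmark $R(g)$ has no closed form in general. The exact estimator uses $m$ and $A$, and it calls a near-minimax rule for a linear Gaussian model, so it is mainly of theoretical interest. The adaptive estimator is explicit, but it uses $b$ and the noise levels, and it may lose a logarithmic factor for irregular kernels. The lower bounds are proved for the white noise model. In Example 3, the condition $\kappa\to0$ allows $T$ to grow as a power of $\min(n,N)$, but it is stronger than $R\to0$. Finally, the case $m=1$ is not covered.

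## 5 Appendix

Until the proofs for Section 3, $T=b=1$. Put $|x|_\Sigma=\|\Sigma^{-1/2}x\|$. We use the following standard facts.

**(F1)** Convolution operators commute. The operators $S_\ell$, $I-S_\ell$ and the right shifts $U_x$ are contractions, and $\ell S_\ell=J(I-S_\ell)$. If $M$ is a contraction commuting with $J$, then $M\Sigma M^*\le\Sigma$, $M\Sigma_\ell M^*\le\Sigma_\ell$ and $M\mathcal W(A)\subset\mathcal W(A)$.

**(F2)** For $u\in W^m$, $\ell\le1$ and $j\le m$,
$$\ell^j\|u^{(j)}\|+\ell^{1/2}|u(0)|\le C(\|u\|+\ell^m\|u^{(m)}\|),\qquad \operatorname{dist}(u,E_\ell)\le C\ell^m\|u^{(m)}\|.$$

**(F3)** In a linear Gaussian model, the minimax risk increases with the parameter set and with the noise covariance. Multiplying both the set and the noise by $\alpha$ multiplies it by $\alpha^2$. An observation with covariance $\Sigma$ can be split into independent copies with covariances $\Sigma/\eta_i$, where $\sum\eta_i=1$.

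**(F4)** If $\|\Sigma_0^{-1/2}a\|+\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_{HS}\le d\le1/2$, then $N(a,\Sigma_1)$ and $N(0,\Sigma_0)$ are within $Cd$ in total variation. This follows from the formula for their Kullback–Leibler divergence.

**(F5)** A centered Gaussian vector $X$ with trace class covariance $\Gamma$ satisfies $\mathbb E\|X\|^4\le3(\operatorname{tr}\Gamma)^2$ and $\mathbb P(\|X\|>\sqrt{\operatorname{tr}\Gamma}+x\|\Gamma\|^{1/2})\le e^{-x^2/2}$.

Minimizers are selected measurably. Instruments and near-minimax rules can also be selected measurably, the latter from a countable dense family of rules. Auxiliary randomization can be removed by conditional expectation without increasing any of the risks.

**Lemma 3.** *For $0<\ell\le1$, any kernel $e$ and any $w\in W_0^m$,*
$$\|S_\ell V_e\|\le[e]_\ell,\qquad |e*w|_\Sigma\le\frac{C[e]_\ell}{\delta\ell}\big(\|w\|+\ell^m\|w^{(m)}\|\big). \tag{5.1}$$
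*These bounds also hold when $e=\xi$ is a centered Gaussian noise with covariance at most $I$. In that case,*
$$\mathbb P([\xi]_\ell>x)\le C\ell^{-1}\exp(-cx^2),\qquad x\ge1. \tag{5.2}$$

*Proof.* Let $\hat e$ be the Fourier transform of $e\mathbf 1_{[0,1]}$. By causality, $S_\ell V_e$ is the compression to $[0,1]$ of the Fourier multiplier $\hat e(\omega)/(1+i\ell\omega)$. This gives the first bound.

Next, $e*w=J(e*w')$ and $\|\Sigma^{-1/2}J\|\le1/\delta$. Since $w'(0)=0$, we have $w'=S_\ell(w'+\ell w'')$. The second bound now follows from (F2).

Finally, $\sup_{[j,j+1]}|\hat\xi|^2\le2\int_j^{j+1}(|\hat\xi|^2+|\hat\xi'|^2)$. The right side is the squared norm of a Gaussian vector, and its mean is at most 4. By (F5), the probability in (5.2) is at most $C\sum_{j\ge0}\exp\{-cx^2(1+\ell^2j^2)\}$, which gives the claim. $\square$

### Proof of Theorem 1

It suffices to argue along an arbitrary sequence of problems with $\kappa\to0$. Fix $\eta$, $D$ and a constant $\Lambda\ge1$. Put
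$$\rho=\Lambda\sqrt R,\qquad \mathcal U=\{w\in\mathcal W(A):\|w\|\le\rho\}.$$
Let $R_{\mathcal U}(\gamma)$ be the minimax risk over $\mathcal U$ in model (1.4) with kernel $\gamma$. Estimators may be projected onto $\mathcal U$, so that the loss is at most $4\rho^2$. A change of $o(1)$ in total variation therefore changes their risks by $o(R)$.

*Step 1: localization.* For $\gamma\in\mathcal G_D(g)$ and $w\in W_0^m$, (5.1) and (2.2) give

$$|(\gamma-g)*w|_\Sigma\le CD\sqrt{\kappa/R}\,\big(\|w\|+h^m\|w^{(m)}\|\big). \tag{5.3}$$

This is $o(1)$ on $\mathcal U$. By (F4), uniformly in $\gamma$,

$$R_{\mathcal U}(\gamma)=R_{\mathcal U}(g)+o(R). \tag{5.4}$$

Take $L_0$ from Lemma 1. Since $\|L_0x\|\le90\sqrt R\,|x|_\Sigma$, inequality (5.3) also shows that, eventually,

$$\|w\|\le Ch^m\|w^{(m)}\|+2\|L_0V_\gamma w\|\qquad(w\in W_0^m). \tag{5.5}$$

In model (1.4) with kernel $\gamma$, split $X$ into $X_1,X_2$ with covariances $\Sigma/\eta$ and $\Sigma/(1-\eta)$. Let $w_1$ minimize $\|L_0(X_1-V_\gamma v)\|$ over $v\in\mathcal W(A)$. By (5.5) and (F5), $\mathbb E\|w_1-w\|^4\le C\eta^{-2}R^2$.

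Let $\mathcal C=\{v\in\mathcal W(A):\|v-w_1\|\le\rho/2\}$, and let $w_2$ minimize $\|v^{(m)}\|$ over this closed convex set. The projection inequality gives $\|(v-w_2)^{(m)}\|\le\|v^{(m)}\|$ for $v\in\mathcal C$. Hence $\mathcal C-w_2\subset\mathcal U$.

Estimate $w-w_2$ from $X_2-V_\gamma w_2$ by a near-minimax rule for $\mathcal U$, with values in $\mathcal U$. If $w\notin\mathcal C$, the error is at most $\|w-w_1\|+3\rho/2\le4\|w-w_1\|$. This event contributes at most $C\eta^{-2}\Lambda^{-2}R$ to the risk. Choose $\Lambda=\Lambda(m,\eta)$ large. Then (F3) gives

$$R_{\mathcal U}(\gamma)\le R(\gamma)\le(1-\eta)^{-1}R_{\mathcal U}(\gamma)+\eta R . \tag{5.6}$$

In particular, $R_{\mathcal U}(g)\ge(1-\eta)^2R$. As $\eta$ is arbitrary, (5.4) and (5.6) prove the second assertion of the theorem.

*Step 2: a prior on the kernel.* Put $\beta=1-\eta$ and $f=\beta+w$ with $w\in\mathcal U$. By (F2), $\|w'\|\le C\Lambda\sqrt\kappa$, so eventually $f\in\mathcal F$.

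Choose $\theta$ with $\theta/\sqrt{1+\theta^2}=\beta$. Choose a finite rank orthogonal projection $P$ with $\delta^2\varepsilon^{-2}\|J(I-P)\|_{HS}^2\le\kappa$. Draw the kernel as
$$\gamma=g+\theta\delta P\xi_0,$$
where $\xi_0$ is an independent white noise. If $D$ is a large multiple of $\theta$, then $\mathbb P(\gamma\notin\mathcal G_D(g))\to0$ by (5.2).

Gaussian conditioning on $Z$ gives $\gamma=g+e+\beta\delta P\xi'$. Here $\xi'$ is a white noise independent of $Z$, and $e=\beta^2P(Z-g)$ has covariance at most $\theta^2\delta^2I$. The pair $(Y,Z)$ is equivalent to $(X,Z)$, where
$$X=Y-\beta J(g+e)=Kw+e*w+\varepsilon\dot W+\beta\delta V_fP\xi' .$$
Given $Z$, the covariance of $X$ is $\Sigma_w=\varepsilon^2I+\beta^2\delta^2V_fPV_f^*$. Put $\Sigma_0=\varepsilon^2I+\beta^4\delta^2JJ^*$, so that $\Sigma_0\ge\beta^4\Sigma$. By (2.1),
$$\Sigma_w-\Sigma_0=\beta^2\delta^2\big\{J(\beta V_{w'}+\beta V_{w'}^*+V_{w'}V_{w'}^*)J^*-V_f(I-P)V_f^*\big\}.$$
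We have $\|V_{w'}\|_{HS}\le\|w'\|$ and $\|V_f(I-P)\|_{HS}\le\|J(I-P)\|_{HS}$. Hence
$$\|\Sigma_0^{-1/2}(\Sigma_w-\Sigma_0)\Sigma_0^{-1/2}\|_{HS}\le3\beta^{-2}\|w'\|+\kappa=o(1).$$
By (5.2) and (5.3), also $\sup_{w\in\mathcal U}|e*w|_\Sigma\to0$ in probability.

By (F4), the law of $(X,Z)$ is therefore within $o(1)$, uniformly over $\mathcal U$, of a law under which $X\sim N(Kw,\Sigma_0)$ is independent of $Z$. The law of $Z$ does not involve $w$. Thus every estimator with values in $\beta+\mathcal U$ has, for some $w\in\mathcal U$, a prior-averaged risk of at least
$$\beta^4R_{\mathcal U}(g)-o(R)\ge(1-\eta)^6R-o(R).$$
Kernels outside $\mathcal G_D(g)$ contribute $o(R)$. Replacing $\eta$ by $\eta/7$ completes the proof. $\square$

### Proof of Theorem 2

Apply (2.4) to the constant function 1. Since $\|G_\ell1\|\to1$ as $\ell\to0$, every instrument at a sufficiently small level satisfies

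$$\|L\|\,\|JZ_1\|\ge1/2. \tag{5.7}$$

A retained level has $\varepsilon\|L_\ell\|\le c_1\ell$, so only finitely many levels are retained.

Let $\ell_0\asymp\lambda$ be the smallest dyadic number with $(\lambda/\ell_0)^2\le c_0/2$. The residual $Y-Z_2*f$ is independent of $Z_1$ and has covariance at most $2\Sigma$. By (5.2), (F1) and (F5), there is $C_2=C_2(p)$ such that, with probability at least $1-C\ell_0^{4p}$,

$$\max_{i=1,2}[\xi_i]_\ell\le C_2\sqrt{\log(1/\ell)},\qquad \|L_\ell S_\ell(Y-Z_2*f)\|\le C_2\pi_\ell$$

for all dyadic $\ell\le\ell_0$, the second bound whenever $L_\ell$ exists. We work on this event.

Every operator satisfies $\|L\|\le\|L\Sigma_\ell^{1/2}\|/(\delta\ell)$. Thus $L=L_0S_{\ell_0}^{p-1}$ satisfies, by Lemma 2(b) and (5.1),
$$\|G_{\ell_0}-LS_{\ell_0}K_1\|\le c_0/2+2C_2\pi_0/\ell_0 .$$
Set $c_1=c_0/(3C_2)$ and take $c$ small. Then $L$ is an instrument, $\pi_{\ell_0}\le3\pi_0$, and $\ell_0$ is retained.

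For a retained $\ell\le\ell_0$, we similarly have $\|L_\ell S_\ell(K_1-K_2)\|\le3C_2\pi_\ell/\ell\le c_0$. So $P=L_\ell S_\ell K_2$ satisfies the hypothesis of Lemma 2(a), and $\|P\|\le2$. The definition of $\hat f_\ell$ gives
$$\|P(\hat f_\ell-f)\|\le2C_2\pi_\ell+2\operatorname{dist}(f,E_\ell).$$
By Lemma 2(a) and (F2), for a suitable $C_1=C_1(p)$,
$$\|\hat f_\ell-f\|\le CA\ell^m+C_1\pi_\ell .$$

It follows that $\operatorname{crit}(\ell_0)\le C(A\ell_0^m+\pi_0)$. Whichever of $\hat\ell,\ell_0$ is smaller,
$$\|\hat f_{\hat\ell}-\hat f_{\ell_0}\|\le\operatorname{crit}(\hat\ell)+\operatorname{crit}(\ell_0)\le2\operatorname{crit}(\ell_0).$$
Since $\|f\|\le1$, the final projection does not increase the error. Off the event, the error is at most 2, which adds $C\lambda^{4p}$ to the fourth moment. This proves the first assertion.

The second follows from Lemma 1 with $\lambda=90^{1/m}h$, for which $\pi_0^2\le CR\log(1/h)\le C\kappa h^2$. $\square$

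### Proof of Theorem 3

We first construct a pilot estimator which is rate-optimal and whose derivatives at the origin are more accurate than its global error would suggest. We then use it to simulate model (1.4). Passing from local to global results through a pilot and sample splitting is a familiar device (see Nussbaum, 1996).

Fix $\eta<1/4$, take $p=m$, and put $\alpha=(1-2\eta)^{-1/2}$. We again argue along an arbitrary sequence of problems, and of functions $f\in\mathcal F$, with $\kappa\to0$. Constants $C$ depend only on $m$ and $\eta$.

Split $(Y,Z)$ into three independent pairs $(Y_i,Z_i)$, whose noise levels are multiplied by $\eta^{-1/2}$, $\eta^{-1/2}$ and $\alpha$, respectively. Let $\xi_i$ be the standardized noise in $Z_i$, and put $K_i=V_{Z_i}$.

*Step 1: choice of the level.* Let $\ell$ be the smallest number $4^{-j}$, $j\ge1$, admitting an instrument $L$ with

$$\|L\Sigma_\ell^{1/2}\|_{HS}\le A\ell^m, \tag{5.8}$$

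and fix such an $L$. By (5.7), only finitely many levels qualify. If none does, the estimator is zero. Note that (5.8) implies $\delta\|L\|\le A\ell^{m-1}$.

By Lemmas 1 and 2(b), there is a deterministic level $\ell_0\asymp h$ and an operator $L'$ which satisfies (5.8) at $\ell_0$ and $\|G_{\ell_0}-L'S_{\ell_0}K\|\le c_0/2$. Consider the event
$$\Omega=\{A\ell_0^{m-1}[\xi_i]_{\ell_0}\le\kappa^{1/4},\ i=1,2\}.$$
Put $a=Ah^{m-1}$, so that $R=a^2h^2$. By (2.2), $\kappa^{1/2}/a^2\ge\max\{\kappa^{-1/2}\log(1/h),\,1/a\}$. Hence (5.2) gives

$$\mathbb P(\Omega^c)\le Ch^{-1}\exp(-c\kappa^{1/2}/a^2)=o(a^4h^4)=o(R^2). \tag{5.9}$$

On $\Omega$, the operator $L'$ is eventually an instrument, so $\ell\le\ell_0$. Since $[\xi_i]_\ell\le(\ell_0/\ell)[\xi_i]_{\ell_0}$ and $m\ge2$, we also have

$$A\ell^{m-1}[\xi_i]_\ell\le\kappa^{1/4}\qquad(i=1,2)\quad\text{on }\Omega. \tag{5.10}$$

*Step 2: the pilot.* Write $S=S_\ell$, $G=G_\ell$ and $\Delta=G-LSK_1$, so that $\|\Delta\|\le1/4$. For $k\ge1$ put
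$$M_k=\sum_{j=0}^{k-1}\Delta^jLG^{k-1-j}.$$
Since $G$ commutes with $SK_1$, telescoping and (F1) give

$$G^k=\Delta^k+M_kSK_1,\qquad \|M_k\Sigma_\ell^{1/2}\|_{HS}\le2A\ell^m. \tag{5.11}$$

Partition $[0,1]$ into the $\ell^{-1/2}$ intervals $I_i=[x_i,x_i+\sqrt\ell]$. Define seminorms by
$$\mathcal N_0(y)=\|LSy\|,\qquad \mathcal N_k(y)^2=\sum_i\|M_kU_{x_i}Sy\|_{L_2(I_i)}^2,\qquad \mathcal N=\sum_{k\ge0}2^{-k}\mathcal N_k .$$
Let $f_1$ minimize $\mathcal N(Y_2-K_2\phi)$ over $\phi$ in the compact set $\mathcal F$, and put $u=f-f_1$.

The residual $y=Y_2-K_2f$ is independent of $Z_1$, with covariance at most $\Sigma/\eta$. By (F1), the same covariance bound holds for each $U_{x_i}Sy$. Therefore
$$\mathbb E\{\mathcal N_k(y)^2\mid Z_1\}\le\eta^{-1}\sum_i\|\mathbf 1_{I_i}M_k\Sigma^{1/2}\|_{HS}^2\le4\eta^{-1}A^2\ell^{2m},$$
and the final bound also holds for $k=0$. By (F5) and Minkowski's inequality, $\zeta=1+\mathcal N(y)/(A\ell^m)$ satisfies $\mathbb E(\zeta^4\mid Z_1)\le C$. By minimality,

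$$\mathcal N(K_2u)\le2\zeta A\ell^m. \tag{5.12}$$

From now on we work on $\Omega$. By (5.1) and (5.10), the operators $LS(K_1-K_2)$ and $M_kS(K_1-K_2)$ have norms at most $C\kappa^{1/4}$. Lemma 2(a) with $P=LSK_2$ now gives

$$\|u\|\le C\zeta A\ell^m. \tag{5.13}$$

*Step 3: the pilot at the origin.* We claim that, uniformly on $\Omega$,

$$|u^{(j)}(0)|=o(1)\,\zeta A\ell^{m-j-1/2},\qquad 0\le j<m. \tag{5.14}$$

Apply (5.11) to $U_{x_i}u$ and restrict the result to $I_i$. Since shifts commute with $G$ and $SK_2$,
$$\|G^ku\|_{L_2[0,\sqrt\ell]}\le(4^{-k}+C\kappa^{1/4})\|u\|+\|M_kU_{x_i}SK_2u\|_{L_2(I_i)} .$$
For some $i$, the last term is at most $\ell^{1/4}\mathcal N_k(K_2u)$.

Rescale by $\bar u(x)=u(\ell x)/(\zeta A\ell^{m-1/2})$, $0\le x\le1/\ell$. By (5.12) and (5.13),
$$\|\bar u\|+\|\bar u^{(m)}\|\le C,\qquad \|S_1^{mk}\bar u\|_{L_2[0,\ell^{-1/2}]}\le C4^{-k}+C\kappa^{1/4}+2^{k+1}\ell^{1/4}$$
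for all $k\ge1$. Also $\ell\le\ell_0\to0$.

Suppose (5.14) fails. Along a subsequence of problems and sample points, $\bar u$ then converges in $C^{m-1}$ on compact intervals to a nonzero function $\bar u_\infty\in L_2(\mathbb R_+)$. The limit satisfies $\|S_1^{mk}\bar u_\infty\|_{L_2(\mathbb R_+)}\le C4^{-k}$ for every $k$. Taking Laplace transforms, for $s>0$,
$$\Big|\int_0^\infty e^{-sx}\bar u_\infty(x)\,dx\Big|\le C(2s)^{-1/2}(1+s)^{mk}4^{-k}.$$
Let $k\to\infty$. The transform vanishes for $0<s<4^{1/m}-1$, so $\bar u_\infty=0$. This contradiction proves (5.14).

*Step 4: reduction to zero initial values.* Fix a large constant $\Lambda$. The constants $C$ below do not depend on it. Put
$$\tau=\ell/\Lambda,\quad \rho=\Lambda A\ell^m,\quad H=S_\tau^m,\quad v=Hu,\quad w_1=HJ^mf_1^{(m)}.$$
The identity $(I-S_\tau)u=u(0)e^{-t/\tau}+\tau S_\tau u'$, together with (F2) and (5.13), gives

$$\|u-v\|\le m\|(I-S_\tau)u\|\le C\Lambda^{-1/2}\zeta A\ell^m. \tag{5.15}$$

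Let $u_0$ be the Taylor polynomial of $u$ at 0 of degree $m-1$. Then $w_1+v=HJ^mf^{(m)}+Hu_0$, and the first term lies in $\mathcal W(A)$. The $m$-th derivative of $H(t^j/j!)$ has Laplace transform $s^{m-j-1}(1+\tau s)^{-m}$, so its norm is at most $C\tau^{j+1/2-m}$. By (5.14), $\|(Hu_0)^{(m)}\|=o(1)\zeta A$.

Also $\|v\|\le\|u\|$. Hence, eventually, on $\Omega\cap\{\zeta\le\Lambda/C\}$ the function $v$ belongs to the observable closed convex set
$$\mathcal V=\{v_*\in W_0^m:\ w_1+v_*\in\mathcal W(\alpha A),\ \|v_*\|\le\rho\}.$$

*Step 5: simulation of model (1.4).* Condition on $(Z_1,Y_2,Z_2)$. By (2.1) and (F1), the statistic $H(Y_3-Z_3*f_1)$ is Gaussian with mean $Kv$. Its covariance is known and is at most $\alpha^2\Sigma$. Add independent noise to obtain
$$X\sim N(Kv,\alpha^2\Sigma).$$
By translation and (F3), the minimax risk over $\mathcal V$ in this model is at most $\alpha^2R$.

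Since $K$ is unknown, consider instead the fully specified model $\{N(K_1v_*,\alpha^2\Sigma):v_*\in\mathcal V\}$. Choose a rule with values in $\mathcal V$ which is minimax for it within the factor $1+\eta$. Let $\hat v$ be the value of this rule at $X$.

On $\mathcal V$ we have $\|v_*^{(m)}\|\le(\alpha+1)A$. So (5.1) and (5.10) give
$$\sup_{v_*\in\mathcal V}|(K_1-K)v_*|_\Sigma\le C\Lambda\kappa^{1/4}=o(1).$$
By (F4), the risks of any $\mathcal V$-valued rule in the two models differ by $o(\rho^2)=o(R)$. Consequently, whenever $v\in\mathcal V$, the conditional risk of $\hat v$ is at most $(1+\eta)\alpha^2R+o(R)$.

On $\Omega\cap\{\zeta>\Lambda/C\}$ we have $\|\hat v-v\|\le\rho+\|u\|\le C\zeta\sqrt R$. This event contributes at most $C\Lambda^{-2}R$ to the risk.

Define $\hat f^\eta$ as the projection of $f_1+\hat v$ onto the unit ball of $L_2$. Since $f_1+\hat v-f=(\hat v-v)+(v-u)$, (5.9) and (5.15) yield
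$$\limsup\frac{\mathbb E\|\hat f^\eta-f\|^2}R\le\Big\{\sqrt{(1+\eta)\alpha^2+C\Lambda^{-2}}+C\Lambda^{-1/2}\Big\}^2 .$$
For $\Lambda=\Lambda(m,\eta)$ large, the right side is less than $1+7\eta$. On $\Omega$ the error is at most $C(\Lambda+\zeta)\sqrt R$, which together with (5.9) gives the fourth moment bound. Replacing $\eta$ by $\eta/7$ completes the proof. $\square$

### Proofs of Corollaries 1 and 2 and Proposition 1

*Corollary 1.* The operator $JK$ is injective and $\mathcal W(A)$ is compact. So the inverse of $JK$ is uniformly continuous on $JK\mathcal W(A)$. The minimizer of $\|J(X-Kw)\|$ over $\mathcal W(A)$ is therefore uniformly consistent. Hence $R\to0$ and $\kappa\to0$.

Theorem 1 gives the lower bound. Its second assertion allows Theorem 3 to be applied uniformly over $\mathcal G_D(g)$, which gives the upper bound. $\square$

*Corollary 2.* Let $\delta\le C_3\varepsilon$ and fix $\eta>0$. Time reversal conjugates $KJ^m$ to its adjoint, so the adjoint is injective and $KJ^m$ has dense range. As $J$ is compact, there is a finite rank operator $\Psi$ with $\|J-KJ^m\Psi\|\le\eta$. With $\alpha^2=1+2\eta^2C_3^2$, it follows that
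$$\Sigma\le\alpha^2\varepsilon^2I+2\delta^2(KJ^m\Psi)(KJ^m\Psi)^* .$$
Adding noise thus turns $X$ into $K(w+\sqrt2\delta J^m\Psi\xi)+\alpha\varepsilon\dot W$. The perturbed function lies in $\mathcal W(\alpha A)$ except with probability $O(\delta^2)$. Applying a near-minimax rule with values in this set, we get
$$\sqrt{R(g;\varepsilon,\delta)}\le\alpha\sqrt{R(g;\varepsilon,0)}+O(\varepsilon).$$

A $d$-dimensional submodel gives $\liminf R(g;\varepsilon,0)/\varepsilon^2\ge d/\|K\|^2$, for every $d$. The $O(\varepsilon)$ term is therefore negligible. Letting $\eta\to0$ gives $R(g;\varepsilon,\delta)\sim R(g;\varepsilon,0)$.

By Theorem 3, the known-kernel risk over $\mathcal F$ is at most $(1+o(1))R(g;\varepsilon,\delta)$. For the converse, Lemma 1 and the proof of (5.6) remain valid for $\delta=0$ and $\gamma=g$. Since eventually $1-\eta+\mathcal U\subset\mathcal F$, that risk is at least $(1-\eta)^2R(g;\varepsilon,0)$. $\square$

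*Proposition 1.* The lower bound follows from (F3). For the upper bound, put $\tau=\varepsilon/\delta$. By (F1), both $(I-S_\tau)w$ and $S_\tau w$ lie in $\mathcal W(A)$, and
$$(I-S_\tau)\Sigma(I-S_\tau)^*\le2\varepsilon^2I,\qquad S_\tau\Sigma S_\tau^*\le2\delta^2JJ^*.$$
Estimate these two functions from $(I-S_\tau)X$ and $S_\tau X$, respectively. By (F3), the risks can be made arbitrarily close to $2R(g;\varepsilon,0)$ and $2R(g;0,\delta)$, or smaller. Adding the two estimators proves the bound. $\square$

### Proofs for Section 3

If a causal convolution $M$ on $[0,T]$ has a Laplace symbol $F$ which is analytic and bounded for $\operatorname{Re}s\ge s_0>0$, then Plancherel's theorem gives

$$\|M\|\le e^{s_0T}\sup_\omega|F(s_0+i\omega)|,\qquad \|M\|_{HS}^2\le Te^{2s_0T}\int|F(s_0+i\omega)|^2d\omega. \tag{5.16}$$

*Example 3.* Take $s_0=Q/T$, an integer $k\ge r+1$, and
$$\ell=\max\{(T\varepsilon^2)^{1/(2m+2r+1)},\ (T\delta^2)^{1/(2m+2r-1)}\},\qquad \Phi(z)=1-\{1-(1+z)^{-k}\}^m .$$
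For $\operatorname{Re}z\ge0$ we have $|1-\Phi(z)|\le C|z|^m$ and $|\Phi(z)|\le C|1+z|^{-k}$. Let $L_0$ have symbol $\Phi(\ell s)/\tilde g(s)$. By (5.16), condition (2.3) holds with $\lambda=C\ell$, and
$$\|L_0\Sigma^{1/2}\|_{HS}^2\le CT\int\Big(\varepsilon^2+\frac{\delta^2}{|s|^2}\Big)\frac{|1+s|^{2r}}{|1+\ell s|^{2k}}\,d\omega\le CT\big(\varepsilon^2\ell^{-2r-1}+\delta^2\ell^{1-2r}+T\delta^2\big),$$
where $s=s_0+i\omega$. The estimator $L_0X$ gives the upper bound in (3.2). For fixed $T$, (5.16) also gives $\|L_0\Sigma^{1/2}\|^2\le C\ell^{2m+\min(1,2r-1)}$. Thus $\pi_0\le C\ell^m$ in Theorem 2, which proves the claim about adaptation.

For the lower bound, fix a nonzero $\phi\in C_c^\infty(0,1)$. Let $w_i$ be $\lfloor T/\ell\rfloor$ disjoint translates of $c\,\ell^mT^{-1/2}\phi^{(k)}(t/\ell)$. For small $c$, all sums $\sum\pm w_i$ lie in $\mathcal W(A)$. Plancherel's theorem and (3.1) give

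$$\|Kw_i\|\le C\ell^r\|w_i\|,\qquad \|Kw_i'\|\le C\ell^{r-1}\|w_i\|. \tag{5.17}$$

By the choice of $\ell$,
$$|Kw_i|_\Sigma\le\min\{\|Kw_i\|/\varepsilon,\ \|Kw_i'\|/(b\delta)\}\le Cc .$$
Assouad's lemma (Tsybakov, 2009, Chapter 2) yields $R\gtrsim\sum\|w_i\|^2\asymp\ell^{2m}$. Finally, $w=c\delta\sqrt T\phi(t/T)$ lies in $\mathcal W(A)$ and has $|Kw|_\Sigma\le Cc$. Testing it against zero gives $R\gtrsim T^2\delta^2$. $\square$

*Example 4.* Let $\partial$ denote differentiation. Then $K=J^2(I+a\partial U_1)$ and $U_1^{r-1}=0$ on $[0,T]$. In the preceding upper bound, replace $1/\tilde g(s)$ by $s^2\sum_{j=0}^{r-2}(-ase^{-s})^j$, which is $O(|s|^r)$ for $\operatorname{Re}s\ge1$.

For the lower bound, take of order $1/\ell$ disjoint smooth bumps $\psi_i$ of width $\ell$ in $(0,T-r+2)$. Put $w_i=\sum_{j=0}^{r-2}(-a)^jU_j\psi_i^{(j+2)}$. Then $Kw_i=\psi_i$, the $w_i$ have disjoint supports, $\|w_i^{(m)}\|\le C\ell^{-m}\|w_i\|$, and (5.17) holds. Normalize so that $\|w_i\|=c\,\ell^{m+1/2}$ and argue as before. $\square$

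*Theorem 4.* By rescaling, let $T=1$. For $g\in\mathcal K$, write $K=J^r\Gamma_g$, where $\Gamma_g=g^{(r-1)}(0)I+V_{g^{(r)}}$. Extend $g^{(r)}$ by zero. The symbol of $\Gamma_g$ then has modulus at least $1/(2Q)$ for $\operatorname{Re}s\ge2Q^4$. Hence $\|\Gamma_g^{-1}\|\le C$, and (3.1) holds uniformly over $\mathcal K$ with a larger constant. For $\mu=m$, the upper bound follows from Theorem 3 and (3.2).

For $\mu>m$, the function
$$q^{(r)}=\Gamma_gf=f(0)g^{(r-1)}+g^{(r-1)}*f'$$
is bounded in $W^m$. Recall that, over a ball of $W^k$ in white noise of level $\varepsilon$, the $j$-th derivative can be estimated with risk $O(\varepsilon^{4(k-j)/(2k+1)})$. Apply this to obtain an estimator $\hat q_r$ of $q^{(r)}$ from $Y$, and an estimator of $g^{(r-1)}$ from $Z$. Choose $\hat g\in\mathcal K$ with $\hat g^{(r-1)}$ nearest to the latter. This at most doubles the error. Then $\hat f=\Gamma_{\hat g}^{-1}\hat q_r$ satisfies
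$$\|\hat f-f\|\le C\big(\|\hat q_r-q^{(r)}\|+b\|\hat g^{(r-1)}-g^{(r-1)}\|\big).$$
Since $2\nu+1=2\mu+2r-1$, this is the required bound.

The lower bound in $\varepsilon$ follows from the bumps of Example 3, with one fixed kernel. For the bound in $\delta$, let $w\in W_0^\mu$ with $\|w^{(\mu)}\|\le c$, and put
$$g_w=J^{r-1}(1+w),\qquad f_w=\frac b2(I+V_{w'})^{-1}1=\frac b2\Big(1+\sum_{k\ge1}(-1)^kV_{w'}^{k-1}w\Big).$$
The operator $V_{w'}$ commutes with $J$ and has norm at most $c$. So, for small $c$, we have $g_w\in\mathcal K$ and $f_w\in\mathcal F$. Moreover,
$$f_w-f_{\bar w}=-\tfrac b2(I+V_{w'})^{-1}(I+V_{\bar w'})^{-1}(w-\bar w),$$
so $\|f_w-f_{\bar w}\|\asymp\|w-\bar w\|$.

The convolution $g_w*f_w=(b/2)J^r1$ does not depend on $w$, so $Y$ carries no information. Up to a constant, estimating $f_w$ is thus at least as hard as estimating $w$ from $J^{r-1}w+\delta\xi$. The bump argument, with $\ell^{2\mu+2r-1}=\delta^2$, gives the lower bound $\ell^{2\mu}$ up to a constant. $\square$

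### Proofs of Lemmas 1 and 2

*Lemma 1.* Put $\vartheta=30h^m$, and let $E$ be a finite-dimensional subspace of $W_0^m$. Choose a basis $(w_j)$ of $E$ which is orthonormal for the form $|Kw|_\Sigma^2+\|w\|^2/(2A\vartheta)^2$ and diagonalizes the form $\|w\|^2-\vartheta^2\|w^{(m)}\|^2$. Let $\mu_j$ be the diagonal entries. We claim that

$$\sum_j\mu_j^+\le A^2\vartheta^2. \tag{5.18}$$

Suppose not. Draw $w=\alpha\sum_{\mu_j>0}\zeta_jw_j$ with independent standard normal $\zeta_j$. We can choose $\alpha<1$ so that $\mathbb E\|w\|^2=A^2\vartheta^2/4=225R$. Then $\mathbb E\|w^{(m)}\|^2\le A^2/4$, and $\mathbb P(w\notin\mathcal W(A))\le1/4$. An estimator with maximal risk at most $2R$ therefore satisfies
$$\mathbb P(\|\hat w-w\|^2\le8R)\ge1/2 .$$

The Gram matrix of the vectors $\alpha\Sigma^{-1/2}Kw_j$ is at most $I$. So the Gaussian posterior of $w$ has covariance at least half that of the prior. By Anderson's inequality, the last probability is at most $\mathbb P(\|w\|^2\le16R)$. Any centered Gaussian vector satisfies
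$$\mathbb P(\|w\|^2\le x\,\mathbb E\|w\|^2)\le e^{1/2}\,\mathbb E\exp\Big(-\frac{\|w\|^2}{2x\,\mathbb E\|w\|^2}\Big)\le\sqrt{ex}.$$
For $x=16/225$ this is less than $1/2$. The contradiction proves (5.18).

For $w=\sum c_jw_j$, orthonormality allows us to write
$$\big(\sqrt{\mu_j^+}\,c_j\big)_j=M_1\Sigma^{-1/2}Kw+M_2w/(2A\vartheta),\qquad \|M_1\|_{HS}^2+\|M_2\|_{HS}^2=\sum\mu_j^+ .$$
Since $\|w\|^2\le\vartheta^2\|w^{(m)}\|^2+\sum\mu_j^+c_j^2$, we get
$$\|w\|\le\vartheta\|w^{(m)}\|+\|M_1\Sigma^{-1/2}Kw\|+\|w\|/2 .$$
Thus the linear map $(\vartheta w^{(m)},M_1\Sigma^{-1/2}Kw)\mapsto w$ has norm at most 3. Extend it by zero on the orthogonal complement of its domain, and let $M_3$ be its restriction to the second component. Then $L_E=M_3M_1\Sigma^{-1/2}$ satisfies both assertions on $E$.

Let $E$ increase to a dense subspace of $W_0^m$, and take a weak limit point of $L_E\Sigma^{1/2}$ in the Hilbert–Schmidt class. Both inequalities pass to the limit. $\square$

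*Lemma 2.* (a) Let $\phi\in E_\ell$, and let $I$ be a dyadic interval of length $\ell$. Let $\psi$ be a fixed nonnegative smooth bump, rescaled to have support inside $I$. We have $\phi=(1+\ell\partial)^pG_\ell\phi$. Integration by parts and equivalence of norms on polynomials give
$$c\|\phi\|_{L_2(I)}^2\le\int_I\psi\phi^2=\int_I(G_\ell\phi)\,(1-\ell\partial)^p(\psi\phi)\le C\|G_\ell\phi\|_{L_2(I)}\|\phi\|_{L_2(I)} .$$
Hence $\|\phi\|\le C_0\|G_\ell\phi\|$ for some $C_0=C_0(p)\ge1$. Take $c_0=1/(4C_0)$. Then $\|\phi\|\le2C_0\|P\phi\|$ on $E_\ell$, and $\|P\|\le2$. Apply this to the projection of $u$ onto $E_\ell$.

(b) By (F1), $G_\ell u\in W_0^m$ and $\|(G_\ell u)^{(m)}\|\le\ell^{-m}\|u\|$. Since $LS_\ell K=L_0KG_\ell$, the first assertion follows from (2.3). Also $\ell^2S_\ell S_\ell^*\le JJ^*$, so $S_\ell\Sigma_\ell S_\ell^*\le2\Sigma$. As $p\ge2$, (F1) gives the second assertion. $\square$
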